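\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{aside}[theorem]{Aside}
\newtheorem{para}[theorem]{}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\al}{\mathrm{al}}
\newcommand{\num}{\mathrm{num}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{On the Tate and Standard Conjectures\\ over Finitely Generated Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
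\maketitle

\begin{abstract}
Milne (2019) proved that, if the square of a motive over a finite field
satisfies the full Tate conjecture, then $l$-homological and numerical
equivalence agree on its tensor powers for infinitely many $l$. We prove this
over every finitely generated field of characteristic $p$, and for a larger set
of primes. The set contains every prime unless the determinants of the
constituents satisfy an exceptional relation. For a self-dual motive with
multiplicity-free monodromy, no case of the Tate conjecture need be assumed. We
also extend Milne's criterion for the Tate conjecture to these fields.
\end{abstract}

\tableofcontents

\bigskip
Let $k$ be a field finitely generated over $\F_p$, and let $X$ be a motive of
weight $m$ over $k$. Let $W_i$, $i\in I$, be the distinct irreducible
constituents of its realization with coefficients in $\Q_l^{\al}$. The theory
of companions makes $I$ into a finite $\Gal(\Q^{\al}/\Q)$-set, independent of
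$l$, on which complex conjugation $\iota$ acts by duality (see \S1). Let $2g$
be the number of $i$ with $\iota i\neq i$, and put
\[
R=\Bigl\{b\in\Z^I\ \Bigm|\ b_{\iota i}=-b_i\text{ for all }i,\text{ and }
\bigotimes\nolimits_i(\det W_i)^{\otimes b_i}\text{ has finite order}\Bigr\}.
\]
This is a Galois lattice of rank at most $g$. Writing $\Gamma_l$ for a
decomposition group at $l$, we define two sets of prime numbers,
\[
P_0(X)=\{l\mid \iota i\in\Gamma_l\,i\text{ for all }i\in I\}
\ \subset\ P(X)=\{l\mid R^{\Gamma_l}=0\}.
\]
We say that \emph{$D(l)$ holds} for a collection of motives if $l$-homological
and numerical equivalence agree on the pseudo-abelian rigid tensor category
that they and the Tate object generate over $k^{\al}$.

\begin{theorem}\label{A}
Assume that $X^{\otimes2}(m)$ satisfies the full Tate conjecture over $k$.
\begin{enumerate}
\item[(a)] $D(l)$ holds for $X$ for every $l\in P(X)$. The set $P(X)$ has
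density at least $2^{-\rank R}$. It contains every prime, including $p$, if
$R=0$, and in particular if the centre of $\End(X_{\num})$ is totally real.
\item[(b)] For every $l\in P_0(X)$, $D(l)$ holds for the collection consisting
of $X$ and the motives of all abelian varieties over $k$. The set $P_0(X)$ has
density at least $2^{-g}$.
\end{enumerate}
\end{theorem}

Theorem 0.2 of Milne 2019, which extends a theorem of Clozel (1999) on abelian
varieties, is the following case of (a): the field $k$ is finite, the cycles
are defined over $k$, and some element of $\Gamma_l$ acts on $I$ as $\iota$.
Such primes all lie in $P_0(X)$. Even over a finite field, $P(X)$ can be much
larger (Example \ref{finite}).

The hypothesis on algebraic cycles can be replaced by one on the Galois
representation. Call $X$ \emph{self-dual} if it carries a symmetric or
alternating pairing that identifies it with $X^\vee(-m)$ as an $l$-homological
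motive for every $l$. The middle motive of a surface or of a complete
intersection has this property.

\begin{theorem}\label{B}
Let $X$ be a self-dual motive over $k$.
\begin{enumerate}
\item[(a)] If each $W_i$ occurs only once, then all the conclusions of Theorem
\ref{A} about $P(X)$, $P_0(X)$, and $D(l)$ hold, with ``$g=0$'' in place of the
condition on the centre. In particular, if one realization of $X$ is absolutely
irreducible, then $D(l)$ holds for $X$ for every $l$.
\item[(b)] If the $l$-adic realization of $X$ is irreducible over $\Q_l$, then
$D(l)$ holds for $X$.
\end{enumerate}
\end{theorem}

Theorems \ref{A} and \ref{B}(a) come from a more precise statement (Theorem
\ref{main}), which allows several motives at once and reduces $D(l)$ to motives
of rank one. For example, if the transcendental cohomology of a surface $V$ is
absolutely irreducible, then $l$-homological and numerical equivalence agree on
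$V^n\times A$ for all $l$, all $n$, and all abelian varieties $A$ over $k$,
whether or not the Tate conjecture holds for $V$.

To state the last theorem, fix $l$. Let $H$ be the realization of $X$ over
$\Q_l^{\al}$, twisted to have weight $0$, and let $G\subset\GL(H)$ be its
monodromy group. Let $\mathfrak h$ be the derived algebra of $\Lie G$. When $H$
is semisimple, let $S$ be the group of automorphisms acting on the
$W_i$-isotypic parts by scalars $t_i$ with $t_it_{\iota i}=1$, and let $\kappa$
be the orthogonal projector of $\End(H)$ onto $\mathfrak h$ for the trace form.

\begin{theorem}\label{C}
Assume that $X^{\otimes2}(m)$ satisfies the full Tate conjecture and that
$S\subset G$. Assume also that each $W_i$ is an irreducible
$\mathfrak h$-module, and that every automorphism of $\mathfrak h$ fixing the
isomorphism classes of all the $W_i$ is inner. If the single Tate class
$\kappa$ on $(X\otimes X^\vee)^{\otimes2}$ is algebraic, then the full Tate
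conjecture holds throughout the tensor category generated by $X$ over $k$.
\end{theorem}

When $k=\F_q$, the $W_i$ are lines, $\mathfrak h=0$, and $\kappa=0$. The
condition $S\subset G$ then says that the normalized Frobenius generates $S$,
which is the criterion in Theorem 0.1 of Milne 2019.

\begin{aside}
For abelian varieties over finite fields, the full Tate conjecture is now known,
by Milne 1999b and the proof of the Hodge conjecture for CM abelian varieties
in the preprint OpenAI 2026; see Milne 2026, Theorem 3.1. We use this only in
the statements where arbitrary abelian varieties are adjoined. Our concern is
with motives not known to be abelian.

The use of the decomposition group goes back to Clozel, and the group $K$ of
\S2 is a variant of the Lefschetz group of Milne 1999a. The argument of Milne
2019 decomposes the cohomology under a diagonalizable group, and this is not
enough when the monodromy is noncommutative. We observe instead that a
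numerically trivial class is unstable for $K$, and we apply a theorem of Luna
and Kempf. Instability is used in a similar way for sections of semistable
bundles by Ramanan and Ramanathan (1984). The use of a fourth tensor power to
detect the Lie algebra is familiar from Larsen's alternative (Katz 2004).
\end{aside}

\begin{aside}
One would like Theorem \ref{A}(a) for every $l$, with no condition on $R$. We
do not prove this, even over a finite field. We do show that any failure is
already visible on a motive of rank one over a finite field, and that the
formal properties of motives cannot give a larger set than $P(X)$ (Aside
\ref{limit}).
\end{aside}

\subsection*{Notation and Conventions}

Varieties are smooth and projective, and $l=p$ is allowed. Motives are taken
for rational equivalence, or for any adequate relation finer than all the
$l$-homological equivalences. We write $X_l$ and $X_{\num}$ for the images of
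$X$ modulo $l$-homological and numerical equivalence. On motives of pure weight
we make the usual change of sign in the commutativity constraint.

We take $\Q^{\al}\subset\mathbb C$ and put $\Gamma=\Gal(\Q^{\al}/\Q)$ and
$Q=\Q_l^{\al}$. We fix an embedding $\lambda\colon\Q^{\al}\to Q$, and
$\Gamma_l$ is its decomposition group. Reductive groups need not be connected.

\section{Motives and their realizations}

\subsection{Companions}

Let $U$ be a smooth connected $\F_p$-scheme with function field $k$, which we
shrink when necessary. Let $\mathsf C_l$ be the category of lisse Weil
$\Q_l$-sheaves on $U$ if $l\ne p$, and of overconvergent $F$-isocrystals on $U$
if $l=p$. It is a tannakian category over $\Q_l$. Restriction to a dense open
subscheme is fully faithful and preserves irreducibility.

Relative cohomology defines a tensor functor $\omega_l=\bigoplus_m\omega_l^m$
from motives over $k$ to $\mathsf C_l$, compatible with specialization. For
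$l=p$, this uses that relative crystalline cohomology is overconvergent (see
Ambrosi 2023) and that overconvergent $F$-isocrystals form a full subcategory
of the convergent ones (see Kedlaya 2022). We write $\omega_\lambda$ for the
extension of $\omega_l$ to coefficients in $Q$. Through $\lambda$, it is also
defined on $l$-homological motives with coefficients in $\Q^{\al}$. A class in
$\omega_\lambda(Y)$ is \emph{algebraic} if it is a $Q$-linear combination of
cycle classes.

\begin{para}\label{facts}
An object of $\mathsf C_l\otimes Q$ has a characteristic polynomial of
Frobenius at each closed point $s$ of $U$. We use the following results.
\begin{enumerate}
\item[(a)] The Frobenius polynomials of $\omega_l^m(X)$ have rational
coefficients independent of $l$, and their roots have absolute value
$|k(s)|^{m/2}$ (Deligne; Katz and Messing 1974).
\item[(b)] A semisimple object with algebraic Frobenius eigenvalues is
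determined by its Frobenius polynomials (Chebotarev, Tsuzuki; see Kedlaya
2022).
\item[(c)] Let $W$ be an irreducible object whose Frobenius polynomials lie in
$\lambda(\Q^{\al})[t]$. For every $l'\ne p$ and every embedding
$\lambda'\colon\Q^{\al}\to\Q_{l'}^{\al}$, there is an irreducible $l'$-adic
object with the same polynomials via $\lambda'$ (Lafforgue, Deligne, Drinfeld,
Abe, Abe--Esnault, Kedlaya; see Kedlaya 2022, a constant twist reducing the
statement to the case of a determinant of finite order).
\item[(d)] Every extension between two nonisomorphic irreducible objects, pure
of the same weight, splits (Deligne 1980, \S3.4; Abe and Caro 2018).
\end{enumerate}
\end{para}

Label the irreducible constituents of $\omega^m_\lambda(X)$ by their systems of
Frobenius polynomials in $\Q^{\al}[t]$. By (a), (b), and (c), the labels and
their multiplicities do not depend on $l$ or $\lambda$. For $X$ of weight $m$,
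we write $I(X)$ for the set of labels. We let $W_i$ be the constituent with
label $i$, $d_i$ its rank, and $\mu_i$ its multiplicity. On composing $\lambda$
with elements of $\Gamma$, we see that $\Gamma$ permutes $I(X)$ and preserves
the $d_i$ and $\mu_i$. By (a) and (b),
\[
W_{\iota i}\simeq W_i^\vee(-m),
\]
and so the action of $\iota$ on $I(X)$ commutes with that of $\Gamma$. Whether
an object of rank one has finite order can be read from its Frobenius
polynomials. Hence $R$ is independent of $\lambda$ and stable under $\Gamma$.

\subsection{The Tate conjecture for a square}

For a motive $Y$, let $\rho(Y)=\dim_\Q\Hom(\one,Y_{\num})$, and let $\mu(Y)$ be
the multiplicity of $\one$ as a constituent of $\omega_l^0(Y)$. Choose cycles
on $Y$ and $Y^\vee$ that give dual bases modulo numerical equivalence. They
split off a summand $\one^{\rho(Y)}$ from $\omega_l^0(Y)$, and so
\[
\rho(Y)\le\dim\Hom(\one,\omega_l(Y))\le\mu(Y).
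\]
The \emph{full Tate conjecture} for $Y$ says that the first inequality is an
equality. As the dual bases show, this means that the Tate classes are spanned
by cycle classes and that every numerically trivial cycle has class zero
(cf.\ Tate 1994, \S2).

\begin{lemma}\label{indep}
The full Tate conjecture for $Y$ is equivalent to $\rho(Y)=\mu(Y)$. It is
therefore independent of $l$, and it holds for $Y$ if and only if it holds for
$Y^\vee$.
\end{lemma}

\begin{proof}
If the conjecture holds, then the complement of $\one^{\rho(Y)}$ has no
subobject $\one$. By \ref{facts}(d), it then has no constituent $\one$. The
converse is clear, and $\rho$ and $\mu$ are unchanged by duality.
\end{proof}

\begin{lemma}\label{square}
Let $X$ have weight $m$, and assume the full Tate conjecture for
$X^{\otimes2}(m)$. For every $l$:
\begin{enumerate}
\item[(a)] $\omega_l(X)$ is semisimple and $X_l^\vee\simeq X_l(m)$;
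\item[(b)] with coefficients in $\Q^{\al}$, there is a decomposition
$X_l\simeq\bigoplus_{i\in I(X)}M_i^{\mu_i}$ such that
$\omega_\lambda(M_i)\simeq W_i$ and $\sigma M_i\simeq M_{\sigma i}$ for all
$\sigma\in\Gamma$;
\item[(c)] $I(X)\simeq\Hom(Z,\Q^{\al})$ as a $\Gamma$-set, where $Z$ is the
centre of $\End(X_{\num})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\mu(X^{\otimes2}(m))=\sum\mu_i\mu_{\iota i}=\sum\mu_i^2$. Using a
composition series of $\omega_\lambda(X)^\vee(-m)$, we find that
\[
\sum\mu_i^2=\dim\Hom\bigl(\omega_\lambda(X)^\vee(-m),\omega_\lambda(X)\bigr)
\le\sum\mu_i\dim\Hom(W_i,\omega_\lambda(X))\le\sum\mu_i^2 .
\]
Thus $\omega_\lambda(X)$ equals its socle. It is therefore semisimple, and
isomorphic to $\omega_\lambda(X)^\vee(-m)$.

By Lemma \ref{indep}, the cycle classes are Zariski dense in the spaces of
homomorphisms in both directions between these two objects. Hence there are
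morphisms $\alpha\colon X_l^\vee\to X_l(m)$ and $\beta\colon X_l(m)\to
X_l^\vee$ with invertible realizations. The characteristic polynomials of
$\alpha\beta$ and $\beta\alpha$ are rational with nonzero constant term. By the
Cayley--Hamilton theorem, both composites are invertible. This proves (a).

It follows that $E=\End(X_l)$ equals $\End(X_{\num})$ and that
$E\otimes\Q_l=\End(\omega_l(X))$. Hence $E\otimes\Q^{\al}$ is a product,
indexed by $I(X)$, of matrix algebras of sizes $\mu_i$. Let $M_i$ be the image
of a primitive idempotent in the $i$th factor. The traces of the powers of
Frobenius on the specializations of $M_i$ are intersection numbers, so
conjugating the idempotent by $\sigma$ conjugates the Frobenius polynomials by
$\sigma$. This gives (b) and (c).
\end{proof}

\begin{definition}
A motive $X$ of weight $m$ is of \emph{type} (T) if $X^{\otimes2}(m)$ satisfies
the full Tate conjecture. It is of \emph{type} (M) if it is self-dual and every
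$\mu_i$ equals $1$.
\end{definition}

In both cases $\omega_l(X)$ is semisimple, by Lemma \ref{square} and
\ref{facts}(d) respectively.

\section{Monodromy groups and invariants}

\subsection{Three lemmas on groups}

The first lemma is a case of results of Luna (1975) and Kempf (1978). We prove
it by the method of Kempf and Ness (1979).

\begin{lemma}\label{luna}
Let $G\subset K$ be reductive groups over $Q$, and let $C$ be the centralizer
of $G$ in $K$. Let $z$ be a $G$-fixed vector in a representation of $K$. If $0$
is not in the closure of $C^\circ z$, then there is a $K$-invariant homogeneous
polynomial $f$ of positive degree with $f(z)\neq0$.
\end{lemma}

\begin{proof}
Identify $Q$ with $\mathbb C$. Choose maximal compact subgroups $G_c\subset
K_c$ and a $K_c$-invariant hermitian inner product. Let $w$ be a shortest
vector in the closure of $C^\circ z$. It is nonzero and fixed by $G$.

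Consider the complex linear form $\phi(x)=\langle xw,w\rangle$ on $\Lie K$. By
the minimality of $w$, its real part vanishes on $\Lie C$, and so $\phi$ itself
vanishes there. Now $\phi$ is invariant under $G_c$, and averaging over $G_c$
projects $\Lie K$ onto $(\Lie K)^G=\Lie C$. Hence $\phi=0$.

For $x\in\sqrt{-1}\,\Lie K_c$, the function $t\mapsto\|e^{tx}w\|^2$ is convex,
and its derivative at $0$ is $2\phi(x)=0$. As $K=K_c\exp(\sqrt{-1}\,\Lie K_c)$,
no vector of $Kw$ is shorter than $w$. Thus $\{0\}$ and the closure of $Kw$ are
disjoint closed $K$-stable sets, and there is an invariant polynomial that
vanishes at $0$ but not at $w$. One of its homogeneous components $f$ has the
same property, and $f(z)=f(w)$.
\end{proof}

\begin{lemma}\label{character}
A character of a reductive group $G$ over $Q$ that is trivial on $Z(G)^\circ$
has finite order.
\end{lemma}

\begin{proof}
Its differential is a $G$-invariant linear form on $\Lie G$ that vanishes on
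$(\Lie G)^G=\Lie Z(G)$. As $\Lie G$ is a semisimple $G$-module, the
differential is zero.
\end{proof}

\begin{lemma}\label{density}
Let $\Lambda$ be a lattice of rank $n$ on which $\Gamma$ acts continuously,
with $\iota$ acting as $-1$. The primes $l$ with $\Lambda^{\Gamma_l}=0$ have
density at least $2^{-n}$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the finite image of $\Gamma$ in $\GL(\Lambda)$. As
$-1\in\Delta$, the odd exterior powers of $\Lambda_\Q$ have no invariants, and
so
\[
\frac1{|\Delta|}\sum_{\delta\in\Delta}\det(1-\delta)
=\sum_j(-1)^j\dim\bigl({\textstyle\bigwedge^j}\Lambda_\Q\bigr)^\Delta\ \ge\ 1 .
\]
Each $\det(1-\delta)$ is at most $2^n$. Hence a proportion at least $2^{-n}$ of
the $\delta$ do not have $1$ as an eigenvalue, and we can apply the Chebotarev
density theorem.
\end{proof}

\subsection{The groups attached to a family of motives}

\begin{para}\label{setup}
Let $\mathbf X=(X_1,\dots,X_r)$ be motives of weights $m_j$, each assigned the
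type (T) or (M). Nothing is assumed about $X_j\otimes X_{j'}$ for $j\neq j'$.
Let $I$ be the disjoint union of the sets $I_j=I(X_j)$, and define $g$, $R$,
$P(\mathbf X)$, and $P_0(\mathbf X)$ from $I$ as in the introduction. To deal
with cycles over $k^{\al}$, we also take a finite Galois extension $k'/k$ and
put $X_0=h(\operatorname{Spec}k')$ and $m_0=0$.

Fix a fibre functor on $\mathsf C_l\otimes Q$ and a square root of $p$ in $Q$,
so that half-integral Tate twists are defined. Let $H_j$ be the fibre of
$\omega_\lambda(X_j)(m_j/2)$. Let $G\subset\prod_{j\ge0}\GL(H_j)$ be the
monodromy group, which is reductive. For $i\in I_j$, we now use $W_i$ also for
the corresponding irreducible $G$-module in $H_j$. There is a $G$-invariant
perfect pairing $W_i\times W_{\iota i}\to Q$, unique up to a scalar. Define
$K=\prod_{j\ge0}K_j$ as follows.
\begin{itemize}
\item $K_0$ is the finite image of $G$ in $\GL(H_0)$.
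\item For $X_j$ of type (T), $K_j$ is the subgroup of $\prod_{i\in
I_j}\GL(W_i)$ preserving the pairings. It is a product of full orthogonal,
symplectic, and general linear groups, and it acts on
$H_j=\bigoplus_iW_i\otimes\Hom_G(W_i,H_j)$.
\item For $X_j$ of type (M), $K_j$ is the full isometry group of the given
pairing on $H_j$.
\end{itemize}
Then $K$ is reductive and contains $G$. It also contains
\[
S=\{(t_i)\in\mathbb G_m^I\mid t_it_{\iota i}=1\text{ for all }i\},
\]
acting by scalars on the isotypic parts and trivially on $H_0$.

By a \emph{tensor motive} we mean a motive of weight $0$ of the form
\[
Y=X_0^{\otimes n_0}\otimes\dots\otimes X_r^{\otimes n_r}
\bigl(\tfrac12\textstyle\sum m_jn_j\bigr).
\]
Its fibre is the $K$-module $H_Y=\bigotimes_jH_j^{\otimes n_j}$.
\end{para}

\begin{proposition}\label{lefschetz}
\begin{enumerate}
\item[(a)] Every $K$-equivariant linear map between the fibres of two tensor
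motives is algebraic.
\item[(b)] The centralizer of $G$ in $K$ is $Z(K_0)\times S$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) There are isomorphisms $X_{j,l}^\vee\simeq X_{j,l}(m_j)$, and their
realizations are $K$-equivariant; in type (T), this is because $K_j$ fixes
every $G$-invariant bilinear form on $H_j$, by Schur's lemma. It therefore
suffices to show that
\[
H_Y^K=\bigotimes\nolimits_j(H_j^{\otimes n_j})^{K_j}
\]
consists of algebraic classes. For $j=0$, the invariants are spanned by the
classes of the components of a finite \'etale $k$-scheme. For $j\ge1$, the
module $H_j$ is a sum of standard representations of the factors of $K_j$ and
their duals. By the first fundamental theorem of invariant theory (Weyl 1939),
the invariants in $H_j^{\otimes n_j}$ are spanned by permutations of products
of elements of $(H_j^{\otimes2})^{K_j}$. In type (T), these elements are Tate
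classes on $X_j^{\otimes2}(m_j)$. In type (M), they are multiples of the
inverse of the pairing. In both cases they are algebraic.

(b) For $j\ge1$, an element of $K_j$ commuting with $G$ acts on each $W_i$ by a
scalar $t_i$. This is Schur's lemma, together with $\mu_i=1$ in type (M). Such
an element preserves the pairings if and only if $t_it_{\iota i}=1$ for all
$i$.
\end{proof}

\section{Proof of Theorems \ref{A} and \ref{B}}

We keep the notation of \ref{setup}. An element $b\in\Z^I$ with $b_{\iota
i}=-b_i$ defines a character
\[
\chi_b=\prod\nolimits_i\det(\,\cdot\mid W_i)^{b_i}
\]
of $G$ and of $S$. The half twists do not affect it, because $\sum_{i\in
I_j}d_ib_i=0$ for each $j$. Thus $b\in R$ if and only if $\chi_b$ has finite
order on $G$.

Say that $b$ is \emph{of type} (T) if it vanishes on $I_j$ whenever $X_j$ has
been assigned type (M). In this case $\chi_b$ is a character of $K$, and it
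gives the action of $K$ on the fibre of
\[
L_b=\bigotimes\nolimits_i\bigl({\textstyle\bigwedge^{d_i}}M_i\bigr)^{\otimes b_i}.
\]
This is an $l$-homological motive of rank one and weight $0$, with coefficients
in $\Q^{\al}$. Lemma \ref{square}(b) shows that
\begin{equation}\label{conj}
\iota L_b\simeq L_{-b}\simeq L_b^\vee .
\end{equation}
Call $b$ \emph{bad} if there is a numerically trivial morphism
$y\colon\one\to L_b$ with $\omega_\lambda(y)\neq0$. Note that $0$ is not bad.

\begin{lemma}\label{polar}
Let $z$ be the class of a numerically trivial cycle on a tensor motive $Y$, and
let $b$ be of type \textup{(T)}. Let $f$ be a homogeneous polynomial of degree
$e>0$ on $H_Y$ such that $f(aw)=\chi_b(a)f(w)$ for all $a\in K$ and $w\in H_Y$.
If $f(z)\neq0$, then $b$ is bad. In particular, $f(z)=0$ if $f$ is
$K$-invariant.
\end{lemma}

\begin{proof}
The polarization of $f$ is a $K$-equivariant linear map from $H_Y^{\otimes e}$
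to the fibre of $L_b$, and it is nonzero on $z^{\otimes e}$. Now $L_b$ is a
direct summand of a tensor motive, cut out by a projector commuting with $K$.
By Proposition \ref{lefschetz}(a), the map is a $Q$-linear combination of
realizations of morphisms $\varphi\colon Y^{\otimes e}\to L_b$. For one of
these, $y=\varphi\circ z^{\otimes e}$ has nonzero realization. It is
numerically trivial because the numerically trivial morphisms form a tensor
ideal.
\end{proof}

\begin{theorem}\label{main}
Let $\mathbf X$ be as in \ref{setup}. If every element of $R^{\Gamma_l}$ is of
type \textup{(T)} and is not bad, then $D(l)$ holds for $\mathbf X$. In
particular, $D(l)$ holds for all $l\in P(\mathbf X)$.
\end{theorem}

\begin{proof}
The equality of the two equivalence relations passes to direct sums and direct
summands, and it is trivial in nonzero weight. A cycle over $k^{\al}$ with
rational coefficients descends to a finite Galois extension $k'$ of $k$, and
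the cycles on $Y_{k'}$ are the cycles on $X_0\otimes Y$. It therefore suffices,
for every $k'$, to treat a numerically trivial cycle on a tensor motive $Y$.
Let $z\in H_Y^G$ be its class, and suppose that $z\neq0$.

\emph{Step 1: the weights of $z$.} The torus $\mathbb G_m^I$ acts on the $H_j$,
$j\geq1$, by scalars on the isotypic parts, and so it acts on $H_Y$. Write
$z=\sum_{\nu\in\Z^I}z_\nu$ according to its characters, and put
\[
\Omega=\{\nu\mid z_\nu\ne0\},\qquad\eta=\sum\nolimits_{\nu\in\Omega}\nu .
\]
For $i\in I_j$, let $e_i\in\End(\omega_l(X_j))\otimes Q$ be the isotypic
projector. An element $\sigma$ of $\Gal(Q/\Q_l)$ acts on Frobenius polynomials
through their coefficients, and so $\sigma e_i=e_{\sigma i}$. The projector
$z\mapsto z_\nu$ is the sum of those tensor products of the $e_i$ in which each
$e_i$ occurs $\nu_i$ times. Being the class of a cycle, $z$ lies in the
$\Q_l$-vector space $\Hom(\one,\omega_l(Y))$. Hence $\sigma
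z_\nu=z_{\sigma\nu}$. It follows that $\Gamma_l$ preserves $\Omega$ and fixes
$\eta$.

\emph{Step 2: a relation among the determinants.} Let $\theta$ be the character
$t\mapsto t^\eta$ of $S$. By Proposition \ref{lefschetz}(b),
$Z(G)^\circ\subset S$. This group fixes $z$, and hence each $z_\nu$, so
$\theta$ is trivial on it. Let $N>0$ be divisible by all the $d_i$, and put
\[
b_i=N(\eta_i-\eta_{\iota i})/d_i .
\]
Then $b_{\iota i}=-b_i$, the element $b$ is fixed by $\Gamma_l$, and
\begin{equation}\label{theta}
\chi_b(t)=\prod\nolimits_it_i^{N(\eta_i-\eta_{\iota i})}=\theta(t)^{2N},
\qquad t\in S .
\end{equation}
By Lemma \ref{character}, $\chi_b$ has finite order on $G$. After replacing $N$
by a multiple, we may suppose that it is trivial on $G$. Thus $b\in
R^{\Gamma_l}$, and so $b$ is of type (T).

\emph{Step 3: a semi-invariant that does not vanish at $z$.} Let $K'$ be the
kernel of $\chi_b$ on $K$. It is a reductive group containing $G$. Let $C$ be
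the centralizer of $G$ in $K'$. Then $C^\circ\subset S$, and $\theta$ is
trivial on $C^\circ$ by \eqref{theta} and connectedness. Therefore the
polynomial map
\[
w\mapsto\bigotimes\nolimits_{\nu\in\Omega}w_\nu
\]
is constant and nonzero on $C^\circ z$. It vanishes at $0$, and so $0$ is not
in the closure of $C^\circ z$.

By Lemma \ref{luna}, there is a $K'$-invariant homogeneous polynomial $f$ of
positive degree with $f(z)\ne0$. The group $K/K'$ acts on the space of such
polynomials of a given degree, and $\chi_b$ embeds it in $\mathbb G_m$. We may
therefore choose $f$ so that $f(aw)=\chi_b(a)^cf(w)$ for some $c\in\Z$. By
Lemma \ref{polar}, the element $cb$ of $R^{\Gamma_l}$ is bad, contrary to the
hypothesis.
\end{proof}

Since a variety may acquire new cycles under specialization, it is not evident
that numerical triviality is preserved. For the motives $L_b$, it is.

\begin{lemma}\label{special}
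Let $b$ be of type \textup{(T)}, and let $s$ be a closed point of $U$. If
$y\colon\one\to L_b$ is numerically trivial, then so is its specialization
$y_s$.
\end{lemma}

\begin{proof}
Otherwise there is a morphism $w\colon L_{b,s}\to\one$ such that $w\circ y_s$
is a nonzero element of $\Q^{\al}$. Its complex conjugate $\iota w\circ\iota
y_s$ is also nonzero. Hence both $\omega_\lambda(y)$ and $\omega_\lambda(\iota
y)$ are nonzero. By \eqref{conj}, they are vectors in dual lines, and so the
intersection number of $y$ and $\iota y$ is nonzero. This is a contradiction.
\end{proof}

\begin{theorem}\label{abelian}
Let $\mathbf X$ be as in \ref{setup}, and let $l\in P_0(\mathbf X)$. Then
$D(l)$ holds for $\mathbf X$ together with the motives of all abelian varieties
over $k$.
\end{theorem}

\begin{proof}
It suffices to adjoin $h^1(A)$ for a single abelian variety $A$. This motive is
of type (T), because the Tate conjecture is known for divisors on $A\times A$
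(Tate, Zarhin, Mori; see Tate 1994), and homological and numerical equivalence
agree for divisors.

Let $b$ be a $\Gamma_l$-invariant relation for the family $(\mathbf
X,h^1(A))$. As $l\in P_0(\mathbf X)$, we have $b_i=b_{\iota i}=-b_i$ for every
index $i$ of $\mathbf X$. Hence $b$ is supported on $I(h^1(A))$, and $L_{b,s}$
is a direct summand of a twist of the motive of a power of $A_s$. The full Tate
conjecture holds for all abelian varieties over finite fields (Milne 2026,
Theorem 3.1), and it holds at every $l$ by Lemma \ref{indep}. If $y\colon\one\to
L_b$ is numerically trivial, then Lemma \ref{special} shows that
$\omega_\lambda(y_s)=0$, and hence that $\omega_\lambda(y)=0$. Thus $b$ is not
bad, and Theorem \ref{main} applies.
\end{proof}

Theorems \ref{A} and \ref{B}(a) follow on taking $r=1$ in Theorems \ref{main}
and \ref{abelian}. For the densities, apply Lemma \ref{density} to $R$ and to
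$\{b\in\Z^I\mid b_{\iota i}=-b_i\}$. The second lattice has rank $g$, and it
has no nonzero $\Gamma_l$-invariants exactly when $l\in P_0(X)$. Finally, if
$X$ is of type (T) and the centre of $\End(X_{\num})$ is totally real, then
$g=0$ by Lemma \ref{square}(c).

Theorem \ref{B}(b) is contained in the next statement.

\begin{theorem}
Let $X$ be self-dual. If $\omega_l(X)$ has no nonzero totally isotropic
subobject in $\mathsf C_l$, then $D(l)$ holds for $X$.
\end{theorem}

\begin{proof}
For every subobject $W$ we have $W\cap W^\perp=0$, and so $\omega_l(X)$ is
semisimple. Define $G$ and $K=K_0\times K_1$ as for a motive of type (M).
Proposition \ref{lefschetz}(a) and the last assertion of Lemma \ref{polar}
remain true, because their proofs do not use the condition on the
multiplicities. The centralizer of $G$ in $K$ is now $Z(K_0)\times C_Q$, where
$C$ is the unitary group of the semisimple $\Q_l$-algebra with involution
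$\End(\omega_l(X))$. This is a reductive group over $\Q_l$, and it acts on the
$\Q_l$-vector space $\Hom(\one,\omega_l(Y))$ for each tensor motive $Y$.

Suppose that a numerically trivial cycle on $Y$ has class $z\ne0$. By Lemmas
\ref{polar} and \ref{luna}, $0$ lies in the closure of $C^\circ z$. By the
Hilbert--Mumford theorem over a perfect field (Kempf 1978, \S4), there is a
cocharacter $\tau$ of $C$, defined over $\Q_l$, with $\lim_{t\to0}\tau(t)z=0$.
It defines a nontrivial grading of $\omega_l(X)$ in which the pairing matches
degree $n$ with degree $-n$. The part of positive degree is then a nonzero
totally isotropic subobject, which is a contradiction.
\end{proof}

\begin{aside}\label{limit}
Let $X$ be of type (T). By Theorem \ref{main} and Lemma \ref{special}, if
$D(l)$ fails for $X$, then one of the rank one motives $L_{b,s}$, with $0\neq
b\in R^{\Gamma_l}$, carries a numerically trivial cycle with nonzero class.

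The following abstract category, of the kind studied by O'Sullivan (2005),
shows why we cannot exclude this. Take $k$ finite and $m=0$, and let $\pi$ be
the Frobenius element. Give $S$ the $\Q$-structure for which
$S(\Q)=\{a\in\Q[\pi]\mid a\cdot\iota a=1\}$. If $l\notin P(X)$, then $S$ has a
character $\chi$ of infinite order, defined over $\Q_l$, with $\chi(\pi)=1$.
Let $B$ be the representation of $S$ over $\Q$ whose weights are the conjugates
of $\chi$, and let $\mathcal N\subset B$ be the common zero set of the
invariant forms of positive degree.

The $S$-equivariant vector bundles on $\mathcal N$ form a rigid tensor category
with $\End(\one)=\Q$. Since $\pi$ acts trivially on $\mathcal N$, it acts on
every object. The bundle attached to the representation $\Q[\pi]$ satisfies the
analogue of (T). The tautological section of the bundle attached to $B$ is
numerically trivial, because it vanishes at the origin. However, a nonzero
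$\Q_l$-rational vector of weight $\chi$ is a point of $\mathcal N$, and the
fibre at this point is an $l$-adic realization that does not kill the section.
Thus some further geometric input is needed for the primes outside $P(X)$.
\end{aside}

\section{Proof of Theorem \ref{C}}

Apply \ref{setup} to the single motive $X$, with $k'=k$. If $b\ne0$, then
$\chi_b$ has infinite order on $S$. As $S\subset G$, it follows that $R=0$, and
so $D(l)$ holds by Theorem \ref{A}. The tensor category generated by $X_l$ and
the Tate object is therefore a category of numerical motives, and it is
semisimple and tannakian (Jannsen 1992).

Let $M$ be the automorphism group of its fibre functor over $Q$. The vectors
fixed by $M$ are exactly the algebraic classes. Let $M^1\subset\GL(H)$ be the
subgroup acting trivially on the Tate object. As $M$ is generated by $M^1$ and
the image of the weight cocharacter, the two groups have the same invariants in
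weight $0$. It therefore suffices to prove that $M^1\subset G$, for then every
Tate class is algebraic.

Let $a\in M^1(Q)$. The $G$-invariant endomorphisms of $H$ and bilinear forms on
$H$ are algebraic, so $a$ fixes them. Hence $a\in K$. As $a$ also fixes
$\kappa$, it normalizes $\mathfrak h$. Because $a$ acts on each $W_i$, the
resulting automorphism of $\mathfrak h$ fixes the class of each $W_i$, and so
it is inner. Thus there is an $a'\in G^\circ(Q)$ such that $a'a$ centralizes
$\mathfrak h$. The $W_i$ are irreducible $\mathfrak h$-modules, so $a'a$ acts
on each of them by a scalar. Hence $a'a\in S\subset G$, and $a\in G$. \qed

\section{Examples}

\subsection{Varieties whose square satisfies the Tate conjecture}

\begin{theorem}
Let $V_1,\dots,V_r$ be varieties over $k$ such that each $V_j\times V_j$
satisfies the full Tate conjecture in all codimensions. There is a set of
primes $l$ of positive density for which $l$-homological and numerical
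equivalence agree over $k^{\al}$ on
\[
V_1^{n_1}\times\dots\times V_r^{n_r}\times A
\]
for all $n_1,\dots,n_r$ and all abelian varieties $A$ over $k$.
\end{theorem}

\begin{proof}
Take motives modulo the cycles that are $l$-homologically trivial for every
$l$. Let $V$ be one of the $V_j$, and let $E=\End(h(V))$. By Lemma \ref{indep},
the trace form on $E$ is nondegenerate and $E\otimes\Q_l=\End(\omega_l(h(V)))$
for all $l$. The trace of an element of $E$ on each $H^m$ is rational and
independent of $l$ (Katz and Messing 1974, applied to a specialization). Hence
the K\"unneth projectors lie in $E$ and are independent of $l$. The motives
$h^m(V_j)$ are of type (T), and we apply Theorem \ref{abelian} and Lemma
\ref{density} to the family that they form.
\end{proof}

\subsection{Surfaces and complete intersections}

For a geometrically connected surface $V$, let $t(V)$ be the transcendental
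part of $h^2(V)$ (Kahn, Murre, and Pedrini 2007). For a complete intersection
$V$ in projective space, let $t(V)$ be the primitive part of the middle motive.
In either case, the cup product makes $t(V)$ self-dual. Over $k^{\al}$, the
rest of $h(V)$ is a sum of twists of $\one$ and of $h^1$ of an abelian variety
defined over $k$. Theorem \ref{abelian} and Lemma \ref{density} therefore give
the following statement, in which nothing is assumed about the cycles on the
$V_j$.

\begin{theorem}
Let $V_1,\dots,V_r$ be surfaces or complete intersections over $k$. Assume that
the realization of each $t(V_j)$ over $\Q_l^{\al}$ is multiplicity-free for one
$l$, and let $2g$ be the total number of constituents that are not self-dual
up to Tate twist. There is a set of primes $l$, of density at least $2^{-g}$
and containing every prime if $g=0$, for which $l$-homological and numerical
equivalence agree over $k^{\al}$ on
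$V_1^{n_1}\times\dots\times V_r^{n_r}\times A$ for all $n_1,\dots,n_r$ and all
abelian varieties $A$ over $k$.
\end{theorem}

The hypothesis holds if each $t(V_j)$ has one Frobenius polynomial without
repeated roots, but it is weaker than this. If the identity component of the
monodromy group acts irreducibly, then the hypothesis holds with $g=0$,
whatever the multiplicities of the weights of the representation.

\subsection{Motives over finite fields}

\begin{example}\label{finite}
Let $k=\F_q$, and let $X$ be of type (T) or (M), with Frobenius element $\pi$.
Then $I$ is the set of eigenvalues of $\pi$. Suppose that $\Q[\pi]$ is a CM
field of degree $2g$ containing an imaginary quadratic field $F$, and that the
Galois group of its normal closure is $S_g\times\Gal(F/\Q)$. Suppose also that
$R$ is generated by the single relation saying that the norm of $\pi/\iota\pi$
to $F$ is a root of $1$. Then $\Gamma$ acts on $R$ through the quadratic
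character of $F$. Hence $P(X)$ consists of all the primes that do not split in
$F$, and it has density $1/2$ for every $g$.

By comparison, an unramified prime satisfies the condition of Milne 2019,
4.6(a), only if it is inert in $F$ and its Frobenius element in $S_g$ has odd
order. The density of these primes tends to $0$ as $g\to\infty$.
\end{example}

\section*{References}
\addcontentsline{toc}{section}{References}
\begingroup
\small
\setlength{\parindent}{-1.5em}\setlength{\leftskip}{1.5em}\setlength{\parskip}{2pt}

\noindent\hspace{-1.5em}\textsc{Abe, T. and Caro, D.} 2018. Theory of weights in
$p$-adic cohomology. \emph{Amer. J. Math.} 140:879--975.

\textsc{Ambrosi, E.} 2023. Specialization of N\'eron--Severi groups in positive
characteristic. \emph{Ann. Sci. \'Ec. Norm. Sup\'er. (4)} 56:665--711.

\textsc{Clozel, L.} 1999. Equivalence num\'erique et \'equivalence
cohomologique pour les vari\'et\'es ab\'eliennes sur les corps finis.
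\emph{Ann. of Math. (2)} 150:151--163.

\textsc{Deligne, P.} 1980. La conjecture de Weil. II. \emph{Publ. Math. IH\'ES}
52:137--252.

\textsc{Jannsen, U.} 1992. Motives, numerical equivalence, and
semi-simplicity. \emph{Invent. Math.} 107:447--452.

\textsc{Kahn, B., Murre, J. P., and Pedrini, C.} 2007. On the transcendental
part of the motive of a surface. \emph{In} Algebraic cycles and motives,
Vol.~2. Cambridge Univ. Press.

\textsc{Katz, N. M.} 2004. Larsen's alternative, moments, and the monodromy of
Lefschetz pencils. \emph{In} Contributions to automorphic forms, geometry, and
number theory. Johns Hopkins Univ. Press.

\textsc{Katz, N. M. and Messing, W.} 1974. Some consequences of the Riemann
hypothesis for varieties over finite fields. \emph{Invent. Math.} 23:73--77.

\textsc{Kedlaya, K. S.} 2022. \'Etale and crystalline companions, I.
\emph{\'Epijournal G\'eom. Alg\'ebrique} 6, Art.~20.

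\textsc{Kempf, G. R.} 1978. Instability in invariant theory. \emph{Ann. of
Math. (2)} 108:299--316.

\textsc{Kempf, G. and Ness, L.} 1979. The length of vectors in representation
spaces, pp.~233--243. \emph{In} Algebraic geometry (Copenhagen, 1978), Lecture
Notes in Math. 732. Springer.

\textsc{Luna, D.} 1975. Adh\'erences d'orbite et invariants. \emph{Invent.
Math.} 29:231--238.

\textsc{Milne, J. S.} 1999a. Lefschetz classes on abelian varieties.
\emph{Duke Math. J.} 96:639--675.

\textsc{Milne, J. S.} 1999b. Lefschetz motives and the Tate conjecture.
\emph{Compositio Math.} 117:45--76.

\textsc{Milne, J. S.} 2019. On the Tate and standard conjectures over finite
fields. arXiv:1907.04143.

\textsc{Milne, J. S.} 2026. On the Hodge, Tate, and standard conjectures for
abelian varieties. arXiv:2612.32557.

\textsc{OpenAI} 2026. The rational Hodge conjecture for CM abelian varieties.
Preprint, github.com/openai/math.

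\textsc{O'Sullivan, P.} 2005. The structure of certain rigid tensor categories.
\emph{C. R. Math. Acad. Sci. Paris} 340:557--562.

\textsc{Ramanan, S. and Ramanathan, A.} 1984. Some remarks on the instability
flag. \emph{T\^ohoku Math. J. (2)} 36:269--291.

\textsc{Tate, J. T.} 1994. Conjectures on algebraic cycles in $l$-adic
cohomology, pp.~71--83. \emph{In} Motives (Seattle, WA, 1991), Proc. Sympos.
Pure Math. 55. Amer. Math. Soc.

\textsc{Weyl, H.} 1939. The classical groups. Princeton Univ. Press.

\endgroup

\end{document}
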